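# A short proof that the logics of communicating transactions characterise contextual equivalence and are equally expressive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koutavas, Gazda and Hennessy introduced three nominal modal logics for communicating transactions. They showed that each characterises contextual equivalence and that the three are equally expressive. We give a short proof from the operational semantics. It uses none of their lemmas, nor the earlier full abstraction theorem on which their proof rests.

## 1. Known results and what is new

Koutavas, Spaccasassi and Hennessy [2] characterised contextual equivalence in the calculus TCCS$^m$ by a history-dependent bisimilarity. Koutavas, Gazda and Hennessy [1] imported that result and proved the theorem of Section 2 in four further stages:

- They compare a new bisimilarity with that of [2], using two auxiliary consistency relations and a theory of uncommittable actions (Appendix B).
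- They prove nominal Hennessy–Milner theorems (§4).
- They compare their three bisimilarities by coinduction (§5).
- They translate between the logics (§6).

I know of no other proof. The general theory of Parrow et al. [3] provides Hennessy–Milner theorems for finitely supported nominal formulas, which bears on the second stage.

The theorem is that of [1]. The proof below is new in the following respects.

1. **Names are removed once.** We number the interactions and read "for almost all names" as a Boolean connective. This leaves ordinary Hennessy–Milner logic on one ordinary transition system.
2. **The three bisimilarities need no separate comparison.** Their equality follows from the translations, which reduce to three modal identities.
3. **One test process replaces the theory of uncommittable actions.** The degenerate transition of [1] is exactly what happens when this test aborts before communicating. So contextual equivalence is directly a bisimulation of the required kind.
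4. **Nothing is imported.** The converse inclusion rests on one observation: the commits in a run can be made consecutive. Sections 5 and 6 replace both Appendix B of [1] and the theorem of [2].

The first point also repairs a gap concerning formulas with infinitely many names (Section 7).

Several ideas are borrowed. The enumeration of commits and the all-or-none test in Lemma 3 come from [1, §6]. Lemma 2 is the classical argument of [4]. Numbering binders is due to de Bruijn [5], and moving steps to the right is in the style of Lipton [6]. Test processes and the splitting of runs of a parallel composition are standard tools in full abstraction proofs (cf. [2]).

## 2. Definitions and statement

### The calculus

Prefixes $\mu$ are actions $a$ (with complements $\bar a$), the silent action $\tau$, and success actions $\omega$ from an infinite set $\Omega$. Success actions neither synchronise nor can be restricted. Transaction *names* $k,l$ come in two countably infinite sorts, internal and external. With $I$ countable, terms are

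$$P::=\textstyle\sum_{i\in I}\mu_i.P_i\ \big|\ P\mid P\ \big|\ \nu a.P\ \big|\ Z\ \big|\ \mathsf{rec}\,Z.P\ \big|\ \mathsf{co}\ \big|\ [\![P\rhd_kP]\!]\ \big|\ [\![P\blacktriangleright P]\!].$$

The empty sum is $0$. We call $[\![B\rhd_kQ]\!]$ a *bracket*, with *default* $B$ and *alternative* $Q$. All brackets named $k$ together form the transaction $k$. The last form is a *dormant* transaction.

A *process* is a closed term, viewed as built by $\mid$ and $\nu$ from finitely many *components* of the other forms. It must be well formed: brackets occur only as components, defaults are closed, and no transaction occurs in a default or under a prefix. As in [1], processes are taken to be closed under transitions, so these conditions also apply after unfolding recursions.

CCS steps are as usual, with recursion unfolding by a $\tau$-step. A component can also act *tentatively* under a fresh name $k$, in two ways.

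- If $B\xrightarrow{\mu}B'$ in CCS, then $[\![B\rhd_lQ]\!]$ performs $\mu$ and becomes $[\![B'\rhd_kQ]\!]$. All other brackets named $l$ are renamed $k$. We say that $k$ *absorbs* $l$.
- A sum $S$ with a summand $a.B$ performs $a$ and becomes $[\![B\mid\mathsf{co}\rhd_kS]\!]$. We say that $S$ is *captured*.

Note that

$$\text{acting tentatively changes no alternative, and a captured sum is its own alternative.}\tag{†}$$

A bracket is *ready* if its default contains an unguarded $\mathsf{co}$, meaning one outside all prefixes and recursions. There are five kinds of reduction $P\to P'$.

- **Plain:** a CCS $\tau$-step outside all transactions.
- **Start:** a component $[\![B\blacktriangleright Q]\!]$ becomes $[\![B\rhd_kQ]\!]$, with $k$ fresh.
- **Tentative:** one bracket performs $\tau$, or two components synchronise on complementary actions, tentatively and under one fresh name.
- **Abort of $k$:** every bracket named $k$ is replaced by its alternative.
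- **Commit of $k$:** if all brackets named $k$ are ready, each is replaced by its default, with unguarded occurrences of $\mathsf{co}$ changed to $0$.

In an *interaction* $k(a)$, a single component tentatively performs an unrestricted action $a$ under the fresh name $k$.

Write $P\Downarrow\omega$ if $P\to^*P'$ for some $P'$ with a component $\omega.R$. *Contextual equivalence* $\cong$ is the largest symmetric relation such that $P\cong Q$ implies:

- $P\Downarrow\omega$ iff $Q\Downarrow\omega$, for every $\omega$;
- each $P\to P'$ is matched by some $Q\to^*Q'$ with $P'\cong Q'$;
- $P\mid R\cong Q\mid R$ whenever $R$ shares no name with $P$ or $Q$.

These notions are unaffected by renaming the names of a process injectively, reassociating $\mid$, and adding or deleting the inert components $0$ and $\mathsf{co}$. We make such changes silently.

### Configurations

A *configuration* $\langle E;H\bullet P\rangle$ consists of an equivalence $E$ on finitely many names, a history $H$, and a process. The history lists entries $k(a)$ (*pending*), $k(\mathsf{co})$ or $k(\mathsf{ab})$, with $k$ external. In the following transitions, fresh names are fresh for the whole configuration.

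- Every reduction of $P$ is a transition. Its fresh name, if any, is internal.
- An interaction $k(a)$ with $k$ external has label $k(a)$ and appends the entry $k(a)$.
- For any $a$ and fresh external $k$, a *refusal* has label $k(a)$, leaves $P$ unchanged, and appends $k(\mathsf{ab})$. This is the degenerate transition of [1].

In a tentative step, interaction or refusal, the fresh name is added to $E$ and made equivalent to the names it absorbs. A commit or abort of $k$ changes each pending entry $l(a)$ with $l\,E\,k$ to $l(\mathsf{co})$ or $l(\mathsf{ab})$, respectively. A commit of $k$ has label $\mathsf{co}(K)$ if the set $K$ of external names equivalent to $k$ is nonempty. All other reductions have label $\tau$.

There are two kinds of weak transition. The relation $\overset{\lambda}{\Rightarrow}$ allows $\tau$-transitions before and after $\lambda$. For $\lambda$ not a commit, $\overset{\lambda}{\rightsquigarrow}$ allows both $\tau$-transitions and commits. For $\lambda=\tau$, both include the empty sequence. We write their diamond modalities as $\langle\lambda\rangle$ and $\langle\!\langle\lambda\rangle\!\rangle$, respectively.

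### The logics

Each logic has negation, set-indexed conjunction, and the constructs below. Here $v,v'$ are external names or variables, and $K$ is a nonempty set of these.

| Logic | Atoms | Modalities |
|---|---|---|
| $\mathcal L_{\mathsf{Hasco}}$ | $\mathsf{Hasco}(v)$ | $\langle\!\langle\tau\rangle\!\rangle$, $\langle\!\langle x(a)\rangle\!\rangle$ |
| $\mathcal L_{\mathsf{Eq}}$ | $v=_{\mathsf{co}}v'$ | $\langle\!\langle\tau\rangle\!\rangle$, $\langle\!\langle x(a)\rangle\!\rangle$ |
| $\mathcal L_{\mathsf{Canco}}$ | none | $\langle\tau\rangle$, $\langle x(a)\rangle$, $\langle\mathsf{co}(K)\rangle$ |

The atom $\mathsf{Hasco}(k)$ holds if $k(\mathsf{co})$ is in the history. The atom $k=_{\mathsf{co}}l$ holds if $k(\mathsf{co})$ and $l(\mathsf{co})$ are in the history and $k\,E\,l$. The formula $\langle x(a)\rangle\phi$ binds $x$. It holds if, for all but finitely many external $l$, some weak $l(a)$-successor satisfies $\phi[l/x]$. The same applies to $\langle\!\langle x(a)\rangle\!\rangle\phi$.

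The bisimilarity $\approx_X$ is the largest symmetric relation whose pairs agree on the closed atoms of $\mathcal L_X$ and match each other's weak transitions, of the kind used by $\mathcal L_X$, into related pairs. A label $k(a)$ needs a match only if $k$ is fresh for both sides.

A *system* is a process without success actions or external names, both of which are reserved for the environment. We identify a system $P$ with $\langle\emptyset;\varepsilon\bullet P\rangle$. This convention is implicit in [1] and necessary for its statement: no formula sees $\omega$, and a commit label could reveal an initial external name.

**Theorem.** *Let $X,Y\in\{\mathsf{Hasco},\mathsf{Eq},\mathsf{Canco}\}$.*

**(a)** *For systems $P$ and $Q$, the following are equivalent: $P\cong Q$; $P\approx_XQ$; $P$ and $Q$ satisfy the same closed formulas of $\mathcal L_X$.*

**(b)** *Every closed formula of $\mathcal L_X$ has an explicit translation into $\mathcal L_Y$ satisfied by exactly the same systems. Finite formulas have finite translations.*

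The proof works both for arbitrary conjunctions and for countable ones.

## 3. Removing the names

A *state* is a triple $s=(P,h,\pi)$, taken up to injective renaming and ignoring sorts. Here $h=h_1\dots h_n$ is a list whose entries are names of $P$, $\mathsf{co}$ or $\mathsf{ab}$, and $\pi$ is a partition of the set $\{i:h_i=\mathsf{co}\}$ of *committed positions*. The entry $h_i$ records the present owner, or the fate, of the $i$th interaction. Put $P^0=(P,\varepsilon,\emptyset)$.

A reduction of $P$ acts on $h$ by substitution. Absorbed names become the fresh name, a committed name becomes $\mathsf{co}$, and an aborted name becomes $\mathsf{ab}$. If a nonempty set $A$ of positions becomes committed, the move has label $A$, and $A$ is added to $\pi$. Otherwise it has label $\tau$. An *$a$-move* is either an interaction $k(a)$, which substitutes in the same way and appends $k$, or a refusal, which only appends $\mathsf{ab}$.

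Define weak transitions as before. The *positional* version of $\mathcal L_X$ has ordinary diamonds, with $a$ in place of $x(a)$ and $A$ in place of $\mathsf{co}(K)$. Its atoms are $\mathsf{Hasco}(i)$, meaning that $i$ is committed, or $i=_{\mathsf{co}}j$, meaning that $i,j$ lie in one block of $\pi$. Let $\sim_X$ be the corresponding bisimilarity between states of equal length.

**Lemma 1.** *For systems, $P\approx_XQ$ iff $P^0\sim_XQ^0$. Closed formulas of $\mathcal L_X$ and positional formulas define the same sets of systems, by translations that preserve finiteness and countability.*

*Proof.* Let $\mathcal C$ be reachable from a system, with history names $\vec k=k_1\dots k_n$. Regard names outside the domain of $E$ as singleton classes. The following are invariants:

- The external names in $\mathcal C$ are exactly $\vec k$.
- Each class contains at most one name of the current process.
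- If a class contains such a name, its entries are pending. Otherwise they are all committed or all aborted, and the class never changes again.

Indeed, a fresh name replaces in the process exactly the names whose classes it unites. A commit or abort removes a name from the process and resolves the entries of its class.

Define $s(\mathcal C)$ by letting $h_i$ be the process name in the class of $k_i$, if there is one, and the recorded fate of $k_i$ otherwise. Let $\pi$ be induced by $E$. Comparing the two definitions of transitions gives:

> (∗) The map $s(\cdot)$ sends the $\tau$-, $\mathsf{co}(K)$- and $l(a)$-successors of $\mathcal C$ onto the $\tau$-, $A$- and $a$-successors of $s(\mathcal C)$, respectively. Here $K=\{k_i:i\in A\}$, and $l$ is any one external name outside $\vec k$.

The same follows for weak transitions, and atoms correspond under $k_i\mapsto i$. Matching transitions keep the lists $\vec k$ of two configurations equal. So (∗) carries bisimulations between configurations with a common list to bisimulations between states, and back. This proves the first claim.

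For closed $\phi$ we define a positional formula $\phi^{\vec k}$ such that $\mathcal C\models\phi$ iff $s(\mathcal C)\models\phi^{\vec k}$. In atoms and commit labels, replace $k_i$ by $i$. If the atom or label mentions a name outside $\vec k$, replace that atomic or diamond formula by false. Proceed homomorphically, except that

$$(\langle x(a)\rangle\phi)^{\vec k}=\bigvee_F\ \bigwedge_{l\notin F}\ \langle a\rangle(\phi[l/x])^{\vec k\,l},$$

and likewise for $\langle\!\langle x(a)\rangle\!\rangle$. Here $l$ is external, and $F$ ranges over the finite sets of external names containing $\vec k$. This clause spells out "all but finitely many", so correctness follows from (∗) by induction on the height of $\phi$. If $\phi$ is finite, then by symmetry all $l$ outside $\phi$ and $\vec k$ give the same conjunct, and we use that conjunct alone.

Conversely, take a positional formula. At a point below exactly $n$ action diamonds, let the next action diamond bind $x_{n+1}$, and write $x_i$ for each position $i\le n$. Replace an atom or commit diamond whose own positions include one larger than $n$ by false. By (∗), every fresh choice of $l$ gives the same successor states, so the same induction proves this translation correct. ∎

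## 4. The three logics

**Lemma 2.** *States of equal length are related by $\sim_X$ iff they satisfy the same positional $X$-formulas.*

*Proof.* Bisimilar states agree on all formulas, by induction. Conversely, suppose $s,t$ agree on all formulas and $s'$ is a weak $\lambda$-successor of $s$. If no weak $\lambda$-successor $t'$ of $t$ agrees with $s'$, choose for each $t'$ a formula true at $s'$ and false at $t'$. The $\lambda$-diamond of their conjunction separates $s$ from $t$, a contradiction. So agreement is a bisimulation. The conjunction is countable, since a state has countably many weak successors. ∎

The *type* of a state is $\theta=(n,\pi)$, where $n$ is its length. A label $\lambda$ determines the type $\theta\lambda$ after the move:

$$\theta\tau=\theta,\qquad\theta a=(n+1,\pi),\qquad\theta A=(n,\pi\cup\{A\}).$$

The last is defined only when $A$ is a nonempty set of uncommitted positions in $\{1,\dots,n\}$.

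**Lemma 3.** *For each positional $X$-formula $\phi$ and type $\theta$, there is a positional $Y$-formula $\phi_\theta$ that agrees with $\phi$ on all states of type $\theta$. The translation preserves finiteness and countability.*

*Proof.* We translate around a cycle, by induction on $\phi$ for all $\theta$ at once. Boolean connectives are unchanged. Below, $\mu$ is $\tau$ or an action.

*From Hasco to Eq.* Replace $\mathsf{Hasco}(i)$ by $i=_{\mathsf{co}}i$.

*From Eq to Canco.* The type decides each atom, so replace it by true or false. A transition $\overset{\mu}{\rightsquigarrow}$ is a sequence of transitions $\Rightarrow$, one labelled $\mu$ and the others commits. Hence put

$$(\langle\!\langle\mu\rangle\!\rangle\phi)_\theta=\bigvee_{w=\lambda_1\dots\lambda_p}\langle\lambda_1\rangle\cdots\langle\lambda_p\rangle\,\phi_{\theta w},$$

where $w$ ranges over such label sequences with $\theta w$ defined. There are finitely many, because their commit labels are disjoint nonempty subsets of $\{1,\dots,n+1\}$.

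*From Canco to Hasco.* Let $\delta_\theta$ be the conjunction of the $n$ literals saying that the committed positions are exactly those of $\theta$. Committed positions stay committed, so we may put

$$(\langle\mu\rangle\phi)_\theta=\langle\!\langle\mu\rangle\!\rangle(\delta_{\theta\mu}\wedge\phi_{\theta\mu}).$$

Translate $\langle A\rangle\phi$ to false if $\theta A$ is undefined. Otherwise put

$$(\langle A\rangle\phi)_\theta=\langle\!\langle\tau\rangle\!\rangle\big(\delta_\theta\wedge\mathrm{tied}_A\wedge\langle\!\langle\tau\rangle\!\rangle(\delta_{\theta A}\wedge\phi_{\theta A})\big),$$

where $\mathrm{tied}_A=\bigwedge_{i,j\in A}\neg\langle\!\langle\tau\rangle\!\rangle(\mathsf{Hasco}(i)\wedge\neg\mathsf{Hasco}(j))$.

If $\langle A\rangle\phi$ holds, witness the outer diamond by the state just before the commit. There the entries $h_i$ for $i\in A$ are equal. Moves act by substitution, so these entries remain equal and $\mathrm{tied}_A$ holds.

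Conversely, suppose the translation holds. No position commits along the outer diamond, and the commit labels along the inner one partition $A$. By $\mathrm{tied}_A$, the first of these labels is all of $A$. The whole path is therefore a transition $\overset{A}{\Rightarrow}$. It ends in a state of type $\theta A$, where $\phi_{\theta A}$ gives $\phi$. ∎

## 5. Contextual equivalence implies bisimilarity

From now on we need only $\sim_{\mathsf{Hasco}}$, written $\sim$. It does not depend on $\pi$, which we drop from states. We write $\rightsquigarrow$ for $\overset{\tau}{\rightsquigarrow}$.

**Lemma 4.** *For systems, $P\cong Q$ implies $P^0\sim Q^0$.*

*Proof.* Fix distinct success actions $\omega_0,\omega_1,\dots$. For a state $s=(U,h_1\dots h_n)$ without success actions, put

$$\hat s=U\mid O_1\mid\dots\mid O_n,\qquad O_i=\begin{cases}[\![\mathsf{co}\rhd_k\omega_i]\!]&\text{if }h_i=k,\\ 0&\text{if }h_i=\mathsf{co},\\ \omega_i&\text{if }h_i=\mathsf{ab}.\end{cases}$$

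The $O_i$ never communicate and never block a commit. They only follow the renamings, commits and aborts of $U$. Also, a running transaction can always abort. Hence:

1. The processes reachable from $\hat s$ are exactly the $\widehat{s'}$ with $s\rightsquigarrow s'$.
2. For $1\le i\le n$, we have $\hat s\Downarrow\omega_i$ iff $i$ is not committed. We never have $\hat s\Downarrow\omega_0$.

For an action $a$ and a fresh name $l$, consider the test

$$T=[\![\,\bar a.\mathsf{co}+\tau.(\mathsf{co}\mid\omega_0)\ \rhd_l\ \omega_{n+1}\,]\!].$$

Until it communicates or aborts, the test is $T$, $[\![\mathsf{co}\mid\omega_0\rhd_{l'}\omega_{n+1}]\!]$ or $\omega_0$. In each case it shares no name with the rest of the process and can exhibit $\omega_0$ on its own.

If the test communicates, it becomes $[\![\mathsf{co}\rhd_k\omega_{n+1}]\!]$ while the process performs an interaction $k(a)$. If it aborts instead, it becomes $\omega_{n+1}$ and the process is unchanged, which is a refusal. These are precisely the two kinds of $a$-move, and each leaves the correct $O_{n+1}$. Thus:

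3. The processes $V$ reachable from $\hat s\mid T$ with $V\not\Downarrow\omega_0$ are exactly the $\widehat{s'}$ with $s\overset{a}{\rightsquigarrow}s'$.

Relate states $s,t$ of equal length when $\hat s\cong\hat t$. They agree on atoms by 2 and match each other's $\rightsquigarrow$ by 1. If $s\overset{a}{\rightsquigarrow}s'$, then $\hat s\mid T\to^*\widehat{s'}$. Since $\hat s\mid T\cong\hat t\mid T$, we get $\hat t\mid T\to^*V$ with $\widehat{s'}\cong V$. Then $V\not\Downarrow\omega_0$, so by 3, $V=\widehat{t'}$ for some $t\overset{a}{\rightsquigarrow}t'$. The relation is therefore a bisimulation, and it contains $(P^0,Q^0)$. ∎

## 6. Bisimilarity implies contextual equivalence

A context can merge several transactions of a process and force them to commit together. The next lemma allows for this.

**Lemma 5.** *If $s\rightsquigarrow s'$, then some run of reductions from $s$ to $s'$ has all its commits consecutive.*

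*Proof.* Take a run from $s$ to $s'$ that never reuses a name. Following transactions through renamings, call a transaction *successful* if the run eventually commits it. Call a tentative step successful if the transaction it produces is.

*Removing unsuccessful tentative steps.* Take the last one, with fresh name $k$. The only later step that can involve $k$ is its abort. Our step changes only components that are afterwards named $k$, so it commutes with each following step not involving $k$. Move it to the right. If it reaches the end of the run, set it aside. If it meets the abort of $k$, replace both steps by aborts of the names that $k$ absorbed. By (†), the result is the same.

Repeating this gives a run $U_0\to\dots\to U_m$ whose tentative steps are all successful, followed by the tentative steps set aside.

*Postponing commits.* Mark the successful brackets in each $U_j$. Let $U^\flat$ denote the result of replacing every marked bracket of $U$ by its default. We construct a commit-free run $U_0=V_0\to^*\dots\to^*V_m$, also with marked brackets, such that $V_j^\flat=U_j^\flat$. Consider the step from $U_j$.

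- A commit leaves $U_j^\flat$ unchanged. Omit it.
- A start or abort acts on a dormant transaction or on unmarked brackets. Defaults contain no transactions, so these are also components of $V_j$. Copy the step, and its mark if any.
- A plain or tentative step is a plain step of $U_j^\flat$. It unfolds a recursion, fires a $\tau$-prefix, or fires two complementary prefixes. The process $V_j$ can fire the same occurrences, whichever marked brackets enclose them. It uses a plain step if none do. Otherwise it uses a tentative step, whose transaction we mark.

Every marked bracket of $V_m$ is ready. To see this, note that readiness is never lost, and that a bracket created by capture is ready from the outset. Any other marked bracket has a twin in the original run, present in $U_0$ or created by the same start. Their defaults evolve identically until the twin commits, at which point both are ready.

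Now commit all marked transactions of $V_m$, reaching $V_m^\flat=U_m^\flat=U_m$. In both runs the newly committed positions are those initially owned by marked transactions, and all other positions are treated identically. Finally, append the steps set aside. ∎

Call a pair of states $s=(U,h)$ and $r=(R,g)$ *balanced* if they have the same length and the same committed positions. Choose their names disjoint. Form a graph whose vertices are $\mathsf{ab}$ and the names of $U\mid R$, with an edge between $h_i$ and $g_i$ for each uncommitted $i$. Call its connected parts *clusters*, and call the names in the cluster of $\mathsf{ab}$ *doomed*.

The process $s\Vert r$ is obtained from $U\mid R$ by aborting the doomed transactions and identifying the names within each other cluster. A *joint move* from one balanced pair $(s,r)$ to another $(s',r')$ consists of

$$s\rightsquigarrow s'\ \text{ and }\ r\rightsquigarrow r',\qquad\text{or}\qquad s\xrightarrow{a}s'\ \text{ and }\ r\xrightarrow{\bar a}r'.$$

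**Lemma 6.** *The processes reachable from $s\Vert r$ are exactly the $s'\Vert r'$ with $(s',r')$ reachable from $(s,r)$ by joint moves.*

*Proof.* Moves of the two sides affect $s\Vert r$ as follows.

1. A plain step or start on one side is the same step of $s\Vert r$.
2. An abort on one side joins a cluster to that of $\mathsf{ab}$. This aborts the cluster in $s\Vert r$, or does nothing if it was already doomed.
3. A tentative step on one side, or a pair of $a$- and $\bar a$-moves, puts its participants in one cluster. Here a refusal counts as the participant $\mathsf{ab}$. If the resulting cluster avoids $\mathsf{ab}$, the participants are present in $s\Vert r$ and perform that tentative step there. Otherwise, by (†), the only effect is to abort those participants' clusters that were not yet doomed.
4. Suppose both sides perform only commits and end balanced. Then each edge has both ends committed or neither. The committed names thus form a union of clusters avoiding $\mathsf{ab}$. All their brackets are ready, and $s\Vert r$ can commit these clusters.

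Case 3 covers joint moves of the second kind. For the first kind, arrange both runs as in Lemma 5. Perform the two commit-free prefixes, then the two batches of commits, then the two commit-free suffixes. The pair is balanced outside the batches, so 1–4 give $s\Vert r\to^*s'\Vert r'$.

Conversely, consider one reduction of $s\Vert r$. First abort all doomed names in $s$ and $r$. This joint move leaves $s\Vert r$ unchanged, and $s\Vert r$ is now the parallel composition of the two processes with some names identified.

A commit or abort of a cluster is obtained by committing or aborting all its names, which preserves balance. Any other step within one side is an instance of 1 or 3. A tentative communication between the sides is an instance of 3. A plain communication between the sides is obtained by capturing the two sums in a joint move and then committing the two new transactions. ∎

**Lemma 7.** *For systems, $P^0\sim Q^0$ implies $P\cong Q$.*

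*Proof.* Relate $s\Vert r$ to $t\Vert r$ whenever $s\sim t$, neither $s$ nor $t$ contains success actions, and $(s,r)$ is balanced. This symmetric relation contains $(P,Q)$, by taking $r=(0,\varepsilon)$. It is closed under parallel composition with a process having fresh names, since that process can be added to $r$.

Every joint move from $(s,r)$ to $(s',r')$ is matched by joint moves from $(t,r)$ to some $(t',r')$ with $s'\sim t'$. For the first kind this is immediate. For the second, bisimilarity gives $t\rightsquigarrow t_1\xrightarrow{a}t_2\rightsquigarrow t'$. No position commits along this path, because $t,s,s',t'$ all have the same committed positions. The path therefore gives three joint moves. By Lemma 6, related processes match each other's reductions.

Finally, suppose $s\Vert r\Downarrow\omega$. Apply Lemma 6 and then abort the doomed names. This gives joint moves to a pair $(s',r')$ in which $r'$ has a component $\omega.R$, since $s'$ contains no success action. That component also occurs in the matching process $t'\Vert r'$, so $t\Vert r\Downarrow\omega$. The relation satisfies all three clauses defining $\cong$. ∎

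## 7. Proof of the theorem

For (b), pass to a positional formula by Lemma 1, translate it by Lemma 3 at the type $(0,\emptyset)$, and return by Lemma 1.

For (a), Lemmas 1 and 2 show that $\approx_X$ on systems is agreement on the closed formulas of $\mathcal L_X$. By (b), this relation is the same for all three logics. By Lemmas 1, 4 and 7, for $X=\mathsf{Hasco}$ it is $\cong$. ∎

**Remark.** The logics of [1] explicitly allow formulas with infinitely many names, such as

$$\langle\!\langle x(a)\rangle\!\rangle\bigvee_{l\text{ external}}(l=_{\mathsf{co}}l).$$

The system $a.0$ satisfies this formula. The translation into $\mathcal L_{\mathsf{Canco}}$ in [1, Figure 6] records commits only for the variable $x$, so it turns every disjunct into false. Lemma 1 avoids this problem by instantiating the bound variable before translating.
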